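\documentclass[twocolumn]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Antipodal symmetry without Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuperberg proved that if the antipodal map is a color-reversing symmetry of a
bipartite graph on the sphere with $4n$ vertices, then the graph has as many
perfect matchings as its quotient has ordered pairs of perfect matchings. This
is obvious when the graph is two disjoint copies of its quotient. We reduce
the theorem to that case by sorting matchings according to their images in the
quotient. The proof consists of one angle computation and one count modulo 4,
and it yields a weight-preserving bijection.
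\end{abstract}

A symmetry of a plane graph often forces its number of perfect matchings to
factor. Kuperberg \cite{Kuperberg} studied this phenomenon using the
determinants and Pfaffians of Kasteleyn \cite{Kasteleyn}. The leading result
of his paper (Theorem 7 there) concerns the antipodal map $g(x)=-x$ of the unit
sphere $S^2\subset\R^3$.

\begin{theorem}[Kuperberg]\label{th:main}
Let $Z$ be a bipartite graph with $4n$ vertices, embedded in $S^2$. Suppose
that $g$ carries $Z$ to itself and swaps its black and white vertices. Then
$$N(Z)=N(Z/g)^2,$$
where $N$ counts perfect matchings.
\end{theorem}

In this note we prove Theorem~\ref{th:main} from scratch. The proof uses no
matrices, edge orientations, or faces, and it needs neither Euler's formula nor
the Jordan curve theorem. The graph may be disconnected, may have multiple
edges, and may carry any $g$-invariant edge weights.

Section~\ref{s:graphs} fixes terminology, and Section~\ref{s:split} is the
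entire proof. Section~\ref{s:examples} contains examples.
Section~\ref{s:history} compares the proof with earlier work. In brief,
overlaying two matchings is a standard device, Lemma~\ref{l:one} is classical,
and Kuperberg himself suggested that an overlay argument should give a
bijection. What we add is the reduction to two disjoint copies, which makes
the argument both short and self-contained.

\section{Graphs and matchings}
\label{s:graphs}

A \emph{matching} is a spanning subgraph in which every vertex has degree 1.
In the union of two matchings, an edge that belongs to both is a component by
itself, and every vertex not on such an edge has degree 2. Thus each component
is a single edge or a cycle that alternates between the two matchings. Either
way it has an even number of vertices.

A subgraph of $Z$ is \emph{invariant} if $g$ carries it to itself. Since $g$
has no fixed point on the sphere, it fixes no vertex and maps no edge to
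itself. So the quotient map
$$q:Z\to Z/g$$
is a double covering. In particular, the preimage of a matching of $Z/g$ is a
matching of $Z$. (An edge from $v$ to $gv$ descends to a self-loop, which lies
in no matching of $Z/g$.)

\section{Splitting the cover}
\label{s:split}

We need two lemmas. The first is the only place where the sphere matters.

\begin{lemma}\label{l:one}
A finite graph embedded in $S^2$ has at most one invariant component.
\end{lemma}

\begin{proof}
Let $C$ be an invariant component, and choose a path in $C$ from a vertex $v$
to $-v$. If $p\in S^2\setminus C$, then the path avoids $p$ and $-p$, so its
orthogonal projection to the plane $p^\perp$ avoids the origin. Let
$\theta(p)$ be the net angle that this projection sweeps out around the origin,
measured counterclockwise as seen from $p$.

The projection ends opposite to where it begins, so $\theta(p)$ is an odd
multiple of $\pi$. Since it varies continuously with $p$, it is constant on
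every other component of the graph. But from $-p$ we see the same plane curve
from behind, so
$$\theta(-p)=-\theta(p)\ne\theta(p).$$
Hence no other component contains both $p$ and $-p$.
\end{proof}

\begin{lemma}\label{l:none}
Let $Z$ be as in Theorem~\ref{th:main}. If an invariant subgraph $H$ is the
union of two matchings of $Z$, then no component of $H$ is invariant.
\end{lemma}

\begin{proof}
Suppose that $C$ is an invariant component. By Lemma~\ref{l:one}, $g$ pairs
off all the other components, and the number of vertices in each pair is a
multiple of 4. As $H$ has $4n$ vertices, $C$ has $4k$ vertices for some $k$,
so it is a $4k$-cycle. An involution of a cycle that maps no vertex or edge to
itself is the half turn. Therefore $g$ moves each vertex of $C$ by $2k$ steps,
to a vertex of the same color. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem]
Define the \emph{shadow} of a matching $m$ of $Z$ to be the subgraph $q(m)$,
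and the shadow of an ordered pair $(a,b)$ of matchings of $Z/g$ to be the
subgraph $a\cup b$. It suffices to show that each subgraph is the shadow of
equally many objects of the two kinds.

Let $K$ be a shadow of either kind. Its preimage $H=q^{-1}(K)$ is invariant
and is a union of two matchings, namely
$$m\cup gm\qquad\text{or}\qquad q^{-1}(a)\cup q^{-1}(b).$$
By Lemma~\ref{l:none}, $g$ pairs off the components of $H$. Let $X$ consist of
one component from each pair. Then $H$ is the disjoint union of $X$ and $gX$,
and $q$ maps each of them isomorphically onto $K$.

A matching of two disjoint copies of $K$ is an ordered pair of matchings of
$K$. That is,
\begin{equation}\label{e:bij}
m\longmapsto\bigl(q(m\cap X),\;q(m\cap gX)\bigr)
\end{equation}
is a bijection from matchings of $H$ to ordered pairs of matchings of $K$.
These two sets contain all objects with shadow $K$, and \eqref{e:bij} preserves
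shadows. So it restricts to a bijection between the objects of the two kinds
whose shadow is $K$.
\end{proof}

To make the bijection explicit, number the vertices of $Z$, and from each pair
of components put into $X$ the one that contains the lowest number. An edge of
$Z/g$ occurs in the pair \eqref{e:bij} as many times as it has lifts in $m$.
Consequently the theorem also holds when $N$ is the total weight of all
matchings, for any invariant edge weights in a commutative ring.

\section{Examples}
\label{s:examples}

\subsection{The cube}

If $Z$ is the graph of a cube, then $Z/g=K_4$, which has three matchings, one
for each direction of edges in the cube. There are six shadows. Three of them
are the matchings of $K_4$, and each of these comes from one matching of the
cube. The other three are 4-cycles. Each lifts to two opposite faces and
comes from two matchings of the cube (Figure~\ref{f:cube}). The total is
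$3+3\cdot2=3^2$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.95,
  b/.style={circle,draw,thin,fill=black,inner sep=1.5pt},
  w/.style={circle,draw,thin,fill=white,inner sep=1.5pt},
  t/.style={font=\scriptsize}]
\draw (-1.2,-1.2) rectangle (1.2,1.2);
\draw (-.6,-.6) rectangle (.6,.6);
\foreach \x in {-1,1} \foreach \y in {-1,1}
  \draw[dotted] (.6*\x,.6*\y)--(1.2*\x,1.2*\y);
\draw[line width=1.8pt] (-1.2,1.2)--(1.2,1.2) (-1.2,-1.2)--(1.2,-1.2)
  (-.6,-.6)--(-.6,.6) (.6,-.6)--(.6,.6);
\node[b] at (-1.2,1.2){}; \node[w] at (1.2,1.2){};
\node[b] at (1.2,-1.2){}; \node[w] at (-1.2,-1.2){};
\node[w] at (-.6,.6){};   \node[b] at (.6,.6){};
\node[w] at (.6,-.6){};   \node[b] at (-.6,-.6){};
\node[t] at (-1.4,1.4){1}; \node[t] at (1.4,1.4){2};
\node[t] at (1.4,-1.4){3}; \node[t] at (-1.4,-1.4){4};
\node[t] at (.38,-.38){1}; \node[t] at (-.38,-.38){2};
\node[t] at (-.38,.38){3}; \node[t] at (.38,.38){4};
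\draw[->] (1.6,0)--(2.3,0);
\foreach \s in {3.2,5}{
  \draw (\s-.5,-.5) rectangle (\s+.5,.5);
  \draw[dotted] (\s-.5,-.5)--(\s+.5,.5) (\s-.5,.5)--(\s+.5,-.5);
  \node[t] at (\s-.6,.72){1};  \node[t] at (\s+.6,.72){2};
  \node[t] at (\s+.6,-.72){3}; \node[t] at (\s-.6,-.72){4};}
\draw[line width=1.8pt] (2.7,.5)--(3.7,.5) (2.7,-.5)--(3.7,-.5)
  (4.5,-.5)--(4.5,.5) (5.5,-.5)--(5.5,.5);
\end{tikzpicture}
\caption{A matching of the cube and its two matchings of $K_4$. Antipodal
vertices share a label, and $X$ is the outer square.}
\label{f:cube}
\end{figure}

The cube also shows that an arbitrary choice, such as that of $X$, cannot be
avoided. A half turn about an axis through two face centers fixes all nine
pairs of matchings of $K_4$, but it does not fix all nine matchings of the
cube. So no bijection commutes with every symmetry of $Z$.

\subsection{The hypotheses}

Each hypothesis used in Lemma~\ref{l:none} is necessary.
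\begin{enumerate}
\item A regular hexagon on the equator has its colors swapped by $g$, but it
has 6 vertices. It has 2 matchings and its quotient has none.
\item A regular octagon on the equator has 8 vertices, but $g$ preserves its
colors. Both it and its quotient have 2 matchings.
\item A hexagonal prism has 12 vertices, and the half turn about its main axis
acts freely on the graph and swaps colors. But both hexagons are invariant, so
Lemma~\ref{l:one} fails for this involution. The prism has 20 matchings and
its quotient has 4.
\end{enumerate}

\subsection{The M\"obius strip}

Draw a cylindrical square grid, with $2r$ rows of $4s$ vertices each, as a belt
around the equator, so that the antipodal map acts by
$$(i,j)\mapsto(2r+1-i,\;j+2s).$$
This changes the parity of $i+j$, so Theorem~\ref{th:main} applies. The number
of domino tilings of a $2r\times4s$ cylinder is therefore the square of the
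number for a $2r\times2s$ M\"obius strip, and \eqref{e:bij} is a bijective
proof of this identity of Lu and Wu \cite{LW}.

\section{Historical note}
\label{s:history}

Kuperberg's proof \cite{Kuperberg}, which is written for connected graphs, has
four parts. He shows, by an Euler characteristic and cohomology argument, that
$Z/g$ has a Pfaffian orientation in the projective plane. He lifts it to a
flat weighting of $Z$. He applies Kasteleyn's theorem to that weighting.
Finally he uses the identity $\det A=(\operatorname{Pf}A)^2$. None of these
steps appears above. Cimasoni and Pham \cite{CP} later obtained the weighted
identity for graphs on the M\"obius strip from more general relations between
twisted partition functions on a surface and on its orientation cover.

Kuperberg also left a bijective proof as an exercise, with the hint that one
should specialize the bijective proof of $\det A=(\operatorname{Pf}A)^2$. The
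unsigned form of that argument compares pairs of matchings with directed cycle
covers. It gives Gibson's inequality \cite{Gibson} that the permanent of the
adjacency matrix of a graph $G$ is at least $N(G)^2$; see Alon and Friedland
\cite{AF}. Aliabadi and Krop \cite{AK} write the difference as a sum over
families of disjoint odd cycles.

These ideas can be assembled into the proof closest to ours, although we have
not seen it written out. One identifies $Z$ with the bipartite double cover of
$Z/g$ and translates its matchings into directed cycle covers. One checks that
odd cycles are non-contractible, and excludes them by parity and the theorem
that two non-contractible curves in the projective plane meet. One then trades
the two directions of each even cycle for its two alternating colorings. Our
proof keeps the overlay and the parity count. The single map \eqref{e:bij}
replaces both the translation and the trade, and Lemma~\ref{l:one} proves the
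intersection property directly. The proof of that lemma is a version of the
familiar winding-number argument for the Borsuk--Ulam theorem.

Perkinson \cite{Perkinson} has recently given a bijection for domino tilings of
the M\"obius band. We have not compared his construction with ours, and we
claim no priority for that special case.

\end{document}
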